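\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\left\|#1\right\|_{\infty}}

\begin{document}

\title[Mean dimension and a max--min formula]{Mean dimension and a max--min
formula: a short proof of a sharp embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:(X,T)\to(Z,S)$ be an extension of an aperiodic zero-dimensional
system, with $\mdim(X,T)<D/2$. Gutman and Tsukamoto proved that for a generic
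continuous $f:X\to[0,1]^D$, the values of $f$ along the orbit of $x$, together
with $\pi(x)$, determine $x$. We give a short self-contained proof. A one-line
max--min formula replaces partitions of unity and general position, and local
maxima of a colouring replace the inductive construction of towers. A small
addition to the argument shows that $\pi(x)$ is not needed to determine $x$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{dynamical system} is a pair $(X,T)$ formed by a nonempty compact metric
space and a homeomorphism of it. It is \emph{aperiodic} if none of its points
is periodic. Fix an integer $D\geq1$, put $K=[0,1]^D$, and write $\sigma$ for
the left shift on $K^{\Z}$. An \emph{embedding} of one system in another is a
continuous injection that intertwines the two homeomorphisms. The question
behind this note is the following.

\begin{problem}
Which dynamical systems embed in $(K^{\Z},\sigma)$?
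\end{problem}

By a theorem of Jaworski \cite{Jaw74}, all aperiodic finite-dimensional systems
do. In infinite dimension there is an obstruction: the mean dimension of Gromov
\cite{Gro99} and Lindenstrauss--Weiss \cite{LW00} must satisfy
$\mdim(X,T)\leq D$. Lindenstrauss \cite[Theorem 5.1]{Lin99} showed that
$\mdim(X,T)<D/36$ is sufficient for extensions of aperiodic minimal systems.
Gutman and Tsukamoto \cite{GT14} reached the threshold $D/2$ for extensions of
aperiodic subshifts, and Lanckriet and Szab\'o \cite{LS22} carried their
argument over to amenable groups.

The same threshold is now known for minimal systems \cite{GT20} and for systems
with the marker property \cite{GQT19,Nar24}. Shi \cite{Shi26} has proved it for
all systems, with Meyerovitch's dynamical dimension \cite{Mey26} in place of
mean dimension. These more general theorems take much more work: they use
signal analysis, encodings of towers, or generic banded matrices.

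For a map $f:X\to K$, let $I_f(x)=(f(T^tx))_{t\in\Z}\in K^{\Z}$. We give
$C(X,K)$ the uniform metric. Our purpose is a simpler proof of the main theorem
of \cite{GT14}.

\begin{theorem}[{\cite[Theorem 1.5]{GT14}}]\label{thm:main}
Suppose that $\pi:(X,T)\to(Z,S)$ is a factor map onto an aperiodic
zero-dimensional system and that $\mdim(X,T)<D/2$. Then the maps $f\in C(X,K)$
for which
\[
(I_f,\pi):X\to K^{\Z}\times Z
\]
is an embedding form a dense $G_\delta$ set. In particular they form a comeagre
set, and such maps exist.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.8]{GT14}}]\label{cor:subshift}
If moreover $Z$ is a subshift of $\{1,\dots,l\}^{\Z}$, then $(X,T)$ embeds in
$(K^{\Z},\sigma)$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} embeds $(X,T)$ in the shift over
$K\times\{1,\dots,l\}$. This alphabet is homeomorphic to a union of $l$
disjoint subcubes of $K$.
\end{proof}

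The bound $D/2$ in the corollary is optimal; see \cite[Proposition 1.9]{GT14},
which builds on \cite{LT14}.

We keep the outline of \cite[Section 5]{Lin99} and \cite{GT14}: Baire's theorem
reduces the problem to perturbing $f$, the orbits are cut into long blocks, and
$f$ is perturbed block by block. The simplification is in the two lemmas that
do the work.

The first provides the perturbation. In \cite[Lemma 2.1]{GT14}, on which
\cite{LS22} also relies, one attaches a vector to each member of an open cover
and interpolates by a partition of unity. The vectors must be in affine general
position, and the existence of such vectors is quoted from another paper. We
interpolate instead by the formula \eqref{eq:maxmin}. All we ask of the vectors
is that they differ in every coordinate, and no linear algebra is involved. The
underlying idea is to make each point ``good'' for more than half of the
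coordinates, so that any two points share a good coordinate. It is due to
Kolmogorov \cite{Kol57} and Ostrand \cite{Ost65}, and was applied in dynamics
in \cite{GLM23,Lev23,Mey26}. In that method one first constructs a family of
disjoint sets for each coordinate, and then functions adapted to the families.
The formula, which we have not met in the literature, makes both constructions
unnecessary.

The second lemma cuts the orbits. It is a form of Krieger's marker lemma
\cite{Kri82}. In \cite[Lemma 3.3]{GT14} the markers are built by induction and
are used to represent $Z$ as a tower over an induced map. We define them in one
step, as the local maxima of a colouring, a device familiar from parallel
algorithms (see \cite{CV86}). The induced map is not needed.

The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:prelim} and
\ref{sec:main} and quotes nothing beyond Baire's theorem. Since our
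perturbation takes prescribed values in most coordinates, it also reveals where
the blocks are. This lets us discard the factor.

\begin{proposition}\label{prop:nofactor}
Under the hypotheses of Theorem \ref{thm:main}, the maps $f\in C(X,K)$ for
which $I_f$ itself is an embedding form a dense $G_\delta$ set.
\end{proposition}

Thus Corollary \ref{cor:subshift} holds for every aperiodic zero-dimensional
$Z$, where \cite[Corollary 1.7]{GT14} needed the cube $[0,1]^{D+1}$. The
statement is not new. The existence of an embedding follows from \cite{GQT19},
and genericity from \cite{Shi26} combined with \cite{Mey26}; see also
\cite{GL26}. We give a short direct proof in Section \ref{sec:nofactor}, which
is not used for Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $(X,d)$ be a compact metric space. The \emph{multiplicity} of a finite
cover is the largest number of its members that have a common point. For
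$\varepsilon>0$, the least multiplicity of a finite open cover of $X$ by sets
of diameter less than $\varepsilon$ is denoted by
$\widim_\varepsilon(X,d)+1$.

The next lemma interpolates between labels attached to the members of a cover,
in such a way that most coordinates are copied exactly from a label.

\begin{lemma}\label{lem:maxmin}
Let $\cU$ be a finite open cover of $X$ of multiplicity $m$, and give each
$U\in\cU$ a label $u_U=(u_{U,1},\dots,u_{U,M})\in[0,1]^M$. There is a
continuous map $G:X\to[0,1]^M$ with the following properties at every $x\in X$.
\begin{enumerate}
\item[(i)] For each $j$, the coordinate $G(x)_j$ lies between the least and the
greatest of the numbers $u_{U,j}$ with $U\ni x$.
\item[(ii)] It equals one of these numbers, except for at most $m$ indices $j$.
\end{enumerate}
\end{lemma}

We call the indices excluded in (ii) \emph{exceptional} for $x$.

\begin{proof}
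Put $h_U(x)=\lambda\,d(x,X\setminus U)$, where $d(x,\emptyset)=1$. By
compactness we can take $\lambda>0$ so large that $\max_U h_U\geq M+1$ on $X$.
For $1\leq j\leq M$ define the continuous function
\begin{equation}\label{eq:maxmin}
G(x)_j=\max_{U\in\cU}\ \min\bigl\{u_{U,j},\ h_U(x)-j\bigr\}.
\end{equation}
A set $U$ with $h_U(x)\geq M+1$ contains $x$ and contributes $u_{U,j}\geq0$ to
the maximum, while sets not containing $x$ contribute $-j<0$. So the maximum is
attained at some $V\ni x$, and $u_{U,j}\leq G(x)_j\leq u_{V,j}$. This is (i).

If $G(x)_j\neq u_{V,j}$, then $G(x)_j=h_V(x)-j$ and
$0\leq G(x)_j<u_{V,j}\leq1$, so $j=\lfloor h_V(x)\rfloor$. Each $V\ni x$
therefore accounts for at most one exceptional index. This is (ii).
\end{proof}

For a homeomorphism $T$ of $X$, set
$d_0^{k-1}(x,y)=\max_{0\leq t<k}d(T^tx,T^ty)$. The \emph{mean dimension} is
\[
\mdim(X,T)=\sup_{\varepsilon>0}\ \lim_{k\to\infty}
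\frac{\widim_\varepsilon(X,d_0^{k-1})}{k}.
\]
Hence if $\mdim(X,T)<D/2$ and $\varepsilon>0$, then
$\widim_\varepsilon(X,d_0^{k-1})+1<Dk/2$ for all large $k$. This is the only
way in which mean dimension will be used.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Assume the hypotheses of the theorem. For $\eta>0$ let $A(\eta)$ be the set of
$f\in C(X,K)$ for which there is no pair $(x,y)$ with
\begin{equation}\label{eq:badpair}
I_f(x)=I_f(y),\qquad \pi(x)=\pi(y),\qquad d(x,y)\geq\eta.
\end{equation}
This set is open: if $f_n\to f$ uniformly and $(x_n,y_n)$ is such a pair for
$f_n$, then any limit point of $(x_n,y_n)$ is such a pair for $f$.

\begin{proposition}\label{prop:dense}
For every $\eta>0$ the set $A(\eta)$ is dense in $C(X,K)$.
\end{proposition}

Granting this, $\bigcap_{n\geq1}A(1/n)$ is a dense $G_\delta$ set by Baire's
theorem. It consists exactly of the $f$ for which the continuous equivariant
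map $(I_f,\pi)$ is injective, so Theorem \ref{thm:main} follows.

\subsection{Marker lemma}

\begin{lemma}\label{lem:marker}
For every integer $L\geq1$ there are a clopen set $B\subset Z$ and an integer
$N$ such that, for each $z\in Z$, the set $\{t\in\Z: S^tz\in B\}$ meets every
interval of $N$ consecutive integers, and its elements are more than $L$ apart.
\end{lemma}

\begin{proof}
As $Z$ is aperiodic, zero-dimensional and compact, it is covered by clopen sets
$W_1,\dots,W_q$, each disjoint from its images under $S^k$ for $0<|k|\leq L$.
The colour $c(z)=\min\{i: z\in W_i\}$ is locally constant, and
$c(S^kz)\neq c(z)$ for these $k$. Let $B$ be the clopen set of local maxima:
\[
B=\{z\in Z:\ c(z)>c(S^kz)\text{ whenever }0<|k|\leq L\}.
\]
Two visits to $B$ cannot be within $L$ steps of each other, since each would
have the larger colour. From a point outside $B$ we can move at most $L$ steps,
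forwards or backwards, to a point of larger colour. After fewer than $q$ such
moves we are in $B$. So $N=2qL+1$ works.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dense}}\label{subsec:dense}

Let $f\in C(X,K)$ and $\delta>0$. We find $g\in A(\eta)$ within $2\delta$ of
$f$. Choose $0<\varepsilon<\eta$ so that $d(x,y)<\varepsilon$ implies
$\norm{f(x)-f(y)}<\delta$. Choose $L$ so that for every $k>L$ there is a finite
cover $\cU_k$ of $X$ by nonempty open sets of $d_0^{k-1}$-diameter less than
$\varepsilon$, with multiplicity less than $Dk/2$. Take $B$ and $N$ from Lemma
\ref{lem:marker}. We write $w|_a^b=(w_a,\dots,w_b)$ for $w\in K^{\Z}$.

Let $L<k\leq N$. For each $U\in\cU_k$ pick a point $x_U\in U$ and a label
$u_U\in K^k=[0,1]^{Dk}$ with $\norm{u_U-I_f(x_U)|_0^{k-1}}<\delta$, in such a
way that labels of different members differ in every coordinate. This only
requires avoiding finitely many values in an interval. Let $G_k:X\to K^k$ be
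the map of Lemma \ref{lem:maxmin}. For $x\in U$ we have
$\norm{u_U-I_f(x)|_0^{k-1}}<2\delta$, so (i) gives
\begin{equation}\label{eq:close}
\norm{G_k(x)-I_f(x)|_0^{k-1}}<2\delta\qquad(x\in X).
\end{equation}
Moreover,
\begin{equation}\label{eq:separate}
G_k(x)=G_k(y)\ \Longrightarrow\ x\text{ and }y\text{ lie in a common member of }\cU_k.
\end{equation}
Indeed, by (ii) fewer than half of the $Dk$ indices are exceptional for $x$,
and fewer than half for $y$. For an index $j$ exceptional for neither,
$u_{U,j}=G_k(x)_j=G_k(y)_j=u_{V,j}$ with $x\in U$ and $y\in V$. Hence $U=V$.

For $x\in X$, the times $t$ with $\pi(T^tx)\in B$ cut $\Z$ into intervals
$[a,b)$ with $L<b-a\leq N$, which we call the \emph{blocks} of $x$. Let $[a,b)$
be the block containing $0$. Number the letters of the word
$G_{b-a}(T^ax)\in K^{b-a}$ from $a$ to $b-1$, and let $g(x)\in K$ be the letter
numbered $0$. Since $B$ is clopen, $a$ and $b$ are locally constant in $x$, so
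$g$ is continuous. By \eqref{eq:close}, $\norm{g(x)-f(x)}<2\delta$. The blocks
of $T^tx$ are those of $x$ shifted by $-t$, and therefore
\begin{equation}\label{eq:concat}
I_g(x)|_a^{b-1}=G_{b-a}(T^ax)\qquad\text{for every block }[a,b)\text{ of }x.
\end{equation}

Suppose $\pi(x)=\pi(y)$ and $I_g(x)=I_g(y)$. Then $x$ and $y$ have the same
block $[a,b)$ containing $0$. By \eqref{eq:concat} and \eqref{eq:separate}, the
points $T^ax$ and $T^ay$ lie in one member of $\cU_{b-a}$. So
$d(T^tx,T^ty)<\varepsilon$ for $a\leq t<b$, and in particular $d(x,y)<\eta$.
Thus $g\in A(\eta)$. This proves Proposition \ref{prop:dense} and Theorem
\ref{thm:main}. \qed

\section{Proof of Proposition \ref{prop:nofactor}}\label{sec:nofactor}

Delete the condition $\pi(x)=\pi(y)$ from \eqref{eq:badpair}. The resulting
sets $A(\eta)$ are open for the same reason as before, so again only density
needs proof. Construct $g$ as in Subsection \ref{subsec:dense}, with two
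precautions taken after $B$ and $N$ have been fixed.
\begin{enumerate}
\item[(a)] The function $p(x)=\min\{n\geq1:\pi(T^{-n}x)\in B\}$ is locally
constant. Split the members of each $\cU_k$ according to its value. This
increases neither diameters nor multiplicities, and makes $p$ constant on each
member.
\item[(b)] Choose the finitely many label entries to be pairwise distinct, over
all $L<k\leq N$, $U\in\cU_k$ and $1\leq j\leq Dk$. The value of an entry then
determines $k$ and $j$.
\end{enumerate}
Suppose $I_g(x)=I_g(y)$. The condition $\pi(x)=\pi(y)$ was used only to know
that $x$ and $y$ have the same block containing $0$, so it suffices to prove
this.

We first find some common block. The real coordinates of $I_g(x)$ are indexed
by positions $(t,i)\in\Z\times\{1,\dots,D\}$. Call a position exceptional for
$x$ if it corresponds under \eqref{eq:concat} to an exceptional index for
$T^ax$. A block of length $k\leq N$ has at most $(Dk-1)/2\leq\theta Dk$
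exceptional positions, where $\theta=\frac12-\frac1{2DN}$. The blocks meeting
$[0,R)$ have total length at most $R+2N$. So of the $DR$ positions with
$0\leq t<R$, at most $\theta D(R+2N)$ are exceptional for $x$, and likewise for
$y$. For large $R$ this is less than $DR/2$. Hence some position $(t,i)$ with
$t\geq0$ is exceptional for neither point. By (b), the common value of $I_g(x)$
and $I_g(y)$ at this position determines both the length of the block
containing $t$ and the place of $t$ in it. So $x$ and $y$ have the same block
containing $t$.

Now let $[a,b)$ be any common block. By \eqref{eq:concat} and
\eqref{eq:separate}, $T^ax$ and $T^ay$ lie in one member of $\cU_{b-a}$, so
$p(T^ax)=p(T^ay)$ by (a). This number is the length of the preceding block,
which is therefore common as well. Stepping back from the block containing $t$,
we reach a common block containing $0$. \qed

\end{document}
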